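\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\be}{\mathbf{E}}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\ce}{\mathcal E}
\newcommand{\cg}{\mathcal G}
\newcommand{\ch}{\mathcal H}
\newcommand{\ci}{\mathcal I}
\newcommand{\di}{\diamond}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The order of Wick-Riemann sums]{On the exact order of Wick-Riemann sums for Gaussian processes}
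\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the continuous Gaussian processes in $\R^d$ for which the It\^o-Skorohod formula holds with Wick-Riemann sums of a prescribed order. For the $\ga$-H\"older processes considered by Hu, Jolis and Tindel, we show that their order $\lfloor 1/\ga\rfloor$ can be lowered to $\lceil 1/(2\ga)\rceil$ for mean square convergence, and no further. The proofs rest on an exact Taylor formula for Wick products and on Grothendieck's inequality.
\end{abstract}

\subjclass[2020]{Primary 60H05; Secondary 60H07, 60G15, 60F05}
\keywords{Gaussian processes, Wick products, Malliavin calculus, It\^o's formula}

\maketitle

\section{Introduction}

The natural way to discretize a Skorohod integral is to put Wick products in place of ordinary products in a Riemann sum. This was done in \cite{DHP} for fractional Brownian motion (fBm) with Hurst parameter $H>1/2$, and in \cite{NT} for a class of real valued Gaussian processes which contains fBm for $H>1/4$. Rougher processes call for terms of higher order. The purpose of this article is to determine how many.

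Throughout, $x=(x_t)_{t\in[0,T]}$ is a centered Gaussian process in $\R^d$ with continuous paths. Its coordinates may be dependent. We set $R_{st}=\be[x_sx_t^*]$ and $R_t=R_{tt}$, we write $\delta g_{uv}=g_v-g_u$ for a path $g$, and $\Delta_M=\sum_{a,b}M_{ab}\partial_a\partial_b$ for a matrix $M$. Given a partition $\Pi=\{s=t_0<\dots<t_n=t\}$ of $[s,t]\subset[0,T]$, with mesh $|\Pi|$, put $Y_i=\delta x_{t_it_{i+1}}$ and $\delta R_i=R_{t_{i+1}}-R_{t_i}$. The Wick-Riemann sum of order $m\ge1$ and the trace sum are
\begin{equation}\label{sums}
S_m^\Pi(f)=\sum_{i=0}^{n-1}\sum_{1\le|\al|\le m}\frac1{\al!}\,\partial^\al f(x_{t_i})\di Y_i^{\di\al},
\qquad
\Theta^\Pi(f)=\frac12\sum_{i=0}^{n-1}\Delta_{\delta R_i}f(x_{t_i}),
\end{equation}
where $\al$ is a multiindex and $\di$ is the Wick product. By the \emph{It\^o-Skorohod formula of order $m$} we mean the relation
\begin{equation}\label{ito}
\lim_{|\Pi|\to0}\ce_m^\Pi(f)=0,\quad\text{where}\quad
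\ce_m^\Pi(f)=f(x_t)-f(x_s)-S_m^\Pi(f)-\Theta^\Pi(f).
\end{equation}
When $u\mapsto R_u$ has bounded variation, \eqref{ito} says that $S_m^\Pi(f)$ converges to
\begin{equation}\label{defI}
\ci_{st}(f)=f(x_t)-f(x_s)-\frac12\sum_{a,b}\int_s^t\partial_a\partial_bf(x_u)\,dR_u(a,b).
\end{equation}

Hu, Jolis and Tindel \cite{HJT} consider a $\ga$-H\"older process with i.i.d.\ coordinates which generates a rough path. Under some conditions on $R$, they identify $\ci_{st}(f)$ with the extended Skorohod integral $\delta^\di(\mathbf 1_{[s,t)}\nabla f(x))$ \cite[Theorem 5.13]{HJT}. Their main result \cite[Theorem 6.8]{HJT} states that this integral is the almost sure limit of $S_N^\Pi(f)$, for $N=\lfloor1/\ga\rfloor$ and $f\in C^{2N}$ of moderate growth. Their assumptions imply the following ones.

\begin{hypothesis}\label{hyp}
The process $x$ and the exponent $\ga\in(0,1)$ satisfy:

\noindent\emph{(1)} $\be|x_v-x_u|^2\le C|v-u|^{2\ga}$ for all $u,v\in[0,T]$.

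\noindent\emph{(2)} The function $u\mapsto R_u$ has bounded variation.

\noindent\emph{(3)} For almost every $v$ the function $u\mapsto R_{uv}$ is absolutely continuous, and $\partial_uR_{uv}$ is integrable on $[0,T]^2$.
\end{hypothesis}

Here (1) follows from the H\"older continuity of the paths by Fernique's theorem, and (3) is the sense in which the condition on $\partial_uR_{uv}$ is used in \cite[Section 5.2]{HJT}. Three questions are raised in \cite[Section 6.3]{HJT}: whether first order sums diverge for fBm with $H<1/4$, whether an order lower than $N$ is enough, and whether the one-dimensional theory of \cite{NT} extends to $d>1$.

Later work has dealt with more general integrands for moderately rough processes \cite{CL,ST}, with discontinuous processes \cite{Be}, and with non-Gaussian processes in the Young regime \cite{BF}. The closest result to ours is due to Liu \cite{Li}. It states that sums of order $\lfloor\rho\rfloor$ converge if the covariance has finite two-dimensional $\rho$-variation and its diagonal has finite $\rho'$-variation, where
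\begin{equation}\label{liu}
\frac1{2\rho}+\frac1{\rho'}>1.
\end{equation}
In particular, the order $\lfloor1/(2H)\rfloor$ is known to be enough for fBm with $H\le1/2$. Our contribution consists of four results.

\smallskip\noindent
\textbf{(1)} We give a \emph{necessary and sufficient} condition for \eqref{ito}, with no a priori assumption on the covariance. For $\xi\in\R^d$ set
\[
c_{ij}(\xi)=\be[(\xi\cdot Y_i)(\xi\cdot Y_j)],\qquad r_i(\xi)=\xi^*\,\delta R_i\,\xi .
\]
Theorem \ref{main} asserts that \eqref{ito} holds in $L^2(\Omega)$, for all regular $f$ and all intervals, if and only if
\begin{equation}\label{crit}
\sum_{i,j}c_{ij}(\xi)^{m+1}\to0,\qquad
\sum_{i,j}r_i(\xi)r_j(\xi)c_{ij}(\xi)\to0,\qquad
\sum_ir_i(\xi)^2\to0
\end{equation}
as $|\Pi|\to0$, for all $\xi$ and all intervals. No absolute values appear in these sums. The last two conditions are automatic if the variance has bounded variation.

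\smallskip\noindent
\textbf{(2)} We find the exact order in the setting of \cite{HJT}. Under Hypothesis \ref{hyp} alone, $S_m^\Pi(f)$ converges in $L^2(\Omega)$ to $\ci_{st}(f)$ as soon as
\begin{equation}\label{half}
m\ge\frac1{2\ga}.
\end{equation}
If the inequality is strict, we also obtain a rate, and almost sure convergence along partitions whose mesh decays polynomially (Theorem \ref{holder}). For every pair $(m,\ga)$ violating \eqref{half}, we construct a process which satisfies all the assumptions of \cite{HJT} and whose sums of order $m$ are not tight (Theorem \ref{sharp}).

\smallskip\noindent
\textbf{(3)} We weaken \eqref{liu} to $1/\rho+1/\rho'>1$, and show that this cannot be weakened further (Theorem \ref{rho} and Example \ref{takagi}). For $\rho<2$ no assumption on the diagonal is needed.

\smallskip\noindent
\textbf{(4)} For $d$-dimensional fBm with $2mH<1$ we identify the asymptotic law of the error (Theorem \ref{fbm}). It follows that for $H\le1/(2m+2)$ the sums of order $m$ converge in probability only when $f$ is a polynomial of degree at most $m$.

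\smallskip
Together these results answer the three questions of \cite{HJT}. The gain in the order is probabilistic in nature. Indeed, Theorem \ref{path} characterizes pathwise convergence over all partitions at once; it contains the convergence theorem of \cite{HJT}, and shows that for fBm the order $\lfloor 1/H\rfloor$ cannot be lowered in that mode. As in \cite{HJT}, we only treat integrands of the form $\nabla f(x)$.

Section \ref{sec:wick} gathers the tools from Wick calculus, and Section \ref{sec:taylor} establishes the Taylor formula on which everything else depends. The convergence criteria are proved in Section \ref{sec:conv}. The optimal orders are computed in Section \ref{sec:opt}, and an analytic inequality is proved in the Appendix.

\section{Some elements of Wick calculus}\label{sec:wick}

\subsection{Preliminaries on Gaussian processes}

We set $\si_{uv}^2=\be|\delta x_{uv}|^2$ and $\si_i=\si_{t_it_{i+1}}$. A Gaussian process with continuous paths is continuous in $L^2(\Omega)$, so that $\si(\Pi):=\sup_{|v-u|\le|\Pi|}\si_{uv}$ tends to $0$ with $|\Pi|$. Moreover $|R_v-R_u|\le C\si_{uv}$. Constants denoted by $C$ never depend on the partition.

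Let $I_1$ be an isometry from a separable Hilbert space $\ch$ onto the Gaussian space spanned by $x$. We use the notation of \cite{Nu} for the multiple integrals $I_k$, the derivative $D$ and the Sobolev spaces $(\D^{k,p},\|\cdot\|_{k,p})$. The adjoint of $D^k$ is denoted by $\delta^{\di k}$. The Wick product is determined by $I_k(g)\di I_l(g')=I_{k+l}(g\otimes g')$. We rely on three known facts.

\smallskip\noindent
\emph{(F1)} If $F\in\D^{k,2}$ and $g\in\ch^{\otimes k}$, then $F\di I_k(g)=\delta^{\di k}(Fg)$ \cite[Proposition 6.1]{HJT}. In particular $F\di I_1(h)=FI_1(h)-\langle DF,h\rangle$.

\smallskip\noindent
\emph{(F2)} For $p>1$ and $l\ge0$, Meyer's inequalities give $\|\delta^{\di k}(u)\|_{l,p}\le C\|u\|_{k+l,p}$ for $u\in\D^{k+l,p}(\ch^{\otimes k})$ \cite[Proposition 1.5.7]{Nu}.

\smallskip\noindent
\emph{(F3)} On a finite sum of Wiener chaoses the $L^2$ and $L^4$ norms are equivalent \cite[Theorem 5.10]{Ja}. By the Paley-Zygmund inequality, convergence to $0$ in probability there implies convergence in $L^2$, and tightness implies boundedness in $L^2$.

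\smallskip
Let $X,Y$ be $\R^d$-valued vectors and $Z$ a real variable, all in the first chaos. Let $G\in C^k(\R^d)$ satisfy $\partial^\al G(X)\in L^p(\Omega)$ for $|\al|\le k$ and some $p>2$. By truncation and mollification of $G$, we have $G(X)\in\D^{k,p}$ and the chain rule applies. If $Z=I_1(h)$, then (F1) gives $(FZ^{\di l})\di Z=FZ^{\di(l+1)}-\langle DF,h\rangle Z^{\di l}$. By induction we obtain the following form of \cite[Propositions 6.2 and 6.7]{HJT}:
\begin{equation}\label{wick1}
G(X)\di Z^{\di k}=\sum_{l=0}^k\binom kl\big(-\be[ZX]\cdot\nabla\big)^lG(X)\,Z^{\di(k-l)}.
\end{equation}
Now let $G$ have $2k$ such derivatives, set $\kappa=\be[XY^*]$ and $\Sigma=\be[YY^*]$, and define
\[
W_k(G;X,Y)=\sum_{|\al|=k}\frac{k!}{\al!}\,\partial^\al G(X)\di Y^{\di\al}.
\]
Recall that $\sum_k\ep^kZ^{\di k}/k!=\exp(\ep Z-\ep^2\be[Z^2]/2)$. Take $Z=\xi\cdot Y$ in \eqref{wick1}, apply the coefficient of $\xi^\al$ to $\partial^\al G$, and sum over $\al$. This yields
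\begin{equation}\label{gen}
W_k(G;X,Y)=\partial_\ep^k\big|_{\ep=0}\exp\Big(\ep\,Y\cdot\nabla-\ep\Delta_\kappa-\frac{\ep^2}2\Delta_\Sigma\Big)G\,(X).
\end{equation}
The exponential is a formal series in $\ep$ whose coefficients are commuting differential operators. Thus the right-hand side involves the derivatives of $G$ at $X$ up to order $2k$, with coefficients polynomial in $(Y,\kappa,\Sigma)$. We always use this version of $W_k$. It defines $S_m^\Pi(f)$ path by path for every $f\in C^{2m}(\R^d)$, in terms of the values of $f$ near the range of $x$.

\subsection{Weighted sums}

The next lemma removes random weights from a sum of Wick products. Its second part is Grothendieck's inequality for positive semidefinite matrices, for which we include the classical arcsine proof (see e.g.\ \cite{Ne}).

\begin{lemma}\label{weights}
Let $k\ge1$ and $p\ge2$. For finite families $F_i\in\D^{k,p}$ and $g_i\in\ch^{\otimes k}$,
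\begin{align}
\Big\|\sum_iF_i\di I_k(g_i)\Big\|_p&\le C_{k,p}\max_i\|F_i\|_{k,p}\Big(\sum_{i,j}|\langle g_i,g_j\rangle|\Big)^{1/2},\label{w1}\\
\Big\|\sum_iF_i\di I_k(g_i)\Big\|_2&\le C_k\max_i\|F_i\|_{k,2}\,\max_{\ep_i=\pm1}\Big\|\sum_i\ep_ig_i\Big\|.\label{w2}
\end{align}
\end{lemma}

\begin{proof}
By (F1) and (F2) it suffices to bound the Sobolev norm of $u=\sum_iF_ig_i$. For $0\le l\le k$ we have $\|D^lu\|^2=\sum_{i,j}\langle D^lF_i,D^lF_j\rangle\langle g_i,g_j\rangle$. Taking $L^{p/2}$ norms gives \eqref{w1}.

For \eqref{w2} we may assume $F_i=b_i\phi_i$, with $b_i\in[0,1]$ and $\phi_i$ a unit vector of the Hilbert space $\D^{k,2}$. Let $\Gamma$ be the Gram matrix of the $\phi_i$, and let $\zeta$ be a centered Gaussian vector with covariance $\Gamma$. Then $\be[\operatorname{sgn}\zeta_i\operatorname{sgn}\zeta_j]=\frac2\pi\arcsin\Gamma_{ij}$. The Taylor coefficients of $\arcsin y-y$ are nonnegative, so the matrix $(\arcsin\Gamma_{ij}-\Gamma_{ij})$ is positive semidefinite by Schur's product theorem. Hence
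\[
\|u\|_{k,2}^2=\sum_{i,j}\Gamma_{ij}\langle b_ig_i,b_jg_j\rangle\le\frac\pi2\,\be\Big\|\sum_i\operatorname{sgn}(\zeta_i)\,b_ig_i\Big\|^2 .
\]
A convex function on a cube attains its maximum at a vertex, and \eqref{w2} follows.
\end{proof}

The signs in \eqref{w2} are handled by the Saks-Henstock argument of integration theory.

\begin{lemma}\label{henstock}
Let $(g_{uv})_{0\le u<v\le T}$ be elements of a normed space. Suppose that for every interval $[s,t]$ we have $\sum_ig_{t_it_{i+1}}\to0$ as $|\Pi|\to0$. Then, for every interval, $\max_{\ep_i=\pm1}\|\sum_i\ep_ig_{t_it_{i+1}}\|\to0$ as $|\Pi|\to0$.
\end{lemma}

\begin{proof}
Fix $[s,t]$ and $\eta>0$. Choose $\eta'$ such that all partitions of mesh less than $\eta'$ give a sum of norm at most $\eta$. Let $\Pi$ be such a partition and $J$ a set of indices. Subdivide the intervals with $i\notin J$, with mesh tending to $0$, and leave the others untouched. In the limit we get $\|\sum_{i\in J}g_{t_it_{i+1}}\|\le\eta$. Every signed sum thus has norm at most $2\eta$.
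\end{proof}

\section{Taylor type formula via Gaussian interpolation}\label{sec:taylor}

\subsection{An interpolation operator}

Let $\bar R$ be the maximum over $[0,T]$ of the operator norm of $R_t$. The growth condition below is that of \cite{HJT}, relaxed by a factor $d$.

\begin{definition}
A function $G\in C^k(\R^d)$ belongs to $\cg^k$ if $|\partial^\al G(y)|\le Ce^{\lambda|y|^2}$ for $|\al|\le k$, with $\lambda>0$ and $4\lambda\bar R<1$. An exponent $p\ge2$ is called admissible for $G$ if $\lambda$ can be chosen with $2p\lambda\bar R<1$.
\end{definition}

Some $p>2$ is always admissible. All $p\ge2$ are admissible if $G$ is a polynomial or has compact support.

We join $x_u$ to $x_v$ by a path of Gaussian vectors whose covariance is affine in the parameter, as in the usual proofs of Gaussian comparison inequalities. Let $x'$ be an independent copy of $x$, and $\be'$ the expectation with respect to $x'$. For $\theta\in[0,1]$ set
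\[
Z_{uv}^\theta=x_u+\theta\,\delta x_{uv}+\sqrt{\theta(1-\theta)}\,\delta x'_{uv},
\qquad U_{uv}^\theta G=\be'\big[G(Z_{uv}^\theta)\big].
\]
With $Y=\delta x_{uv}$, $\kappa=\be[x_uY^*]$ and $\Sigma=\be[YY^*]$, we have
\begin{equation}\label{cov}
R_v-R_u=\kappa+\kappa^*+\Sigma,\qquad \operatorname{Cov}(Z_{uv}^\theta)=(1-\theta)R_u+\theta R_v .
\end{equation}
We can also write $U_{uv}^\theta G=G_\theta(x_u+\theta Y)$, where $G_\theta(y)=\be'[G(y+\sqrt{\theta(1-\theta)}\,\delta x'_{uv})]$. Locally in $y$, the integrand and its derivatives in $y$ are dominated by $C\exp(\lambda|\delta x'_{uv}|^2/2)$, which is integrable because $\Sigma\le4\bar R\,\mathrm{Id}$. Hence derivatives in $y$ commute with $\be'$, and for $G\in\cg^2$ the heat equation gives
\begin{equation}\label{heat}
\partial_\theta G_\theta=\big(\tfrac12-\theta\big)\Delta_\Sigma G_\theta .
\end{equation}

\begin{lemma}\label{sobolev}
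Let $G\in\cg^k$ and let $p$ be admissible. The map $(u,v,\theta)\mapsto U_{uv}^\theta G$ is bounded in $\D^{k,p}$ and uniformly continuous in $\D^{k,2}$.
\end{lemma}

\begin{proof}
Write the $a$-th coordinate of $x_u+\theta\,\delta x_{uv}$ as $I_1(e_a)$. The element $e_a\in\ch$ is continuous in $(u,v,\theta)$, and for $l\le k$,
\[
D^lU_{uv}^\theta G=\sum_{a_1,\dots,a_l}U_{uv}^\theta(\partial_{a_1}\cdots\partial_{a_l}G)\;e_{a_1}\otimes\dots\otimes e_{a_l}.
\]
By \eqref{cov} we have $\operatorname{Cov}(Z^\theta_{uv})\le\bar R\,\mathrm{Id}$, so the variables $\partial^\al G(Z_{uv}^\theta)$ are bounded in $L^p$. Jensen's inequality gives the first claim. These variables are almost surely continuous in $(u,v,\theta)$ and bounded in $L^p$ for some $p>2$. They are therefore continuous in $L^2$, and the second claim follows by compactness.
\end{proof}

\subsection{Expansion over one interval}

Fix $u<v$ and keep the notation above. Put $M=R_v-R_u$ and
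\[
A_{uv}^{j,k}(\theta)=\frac1{2^jj!}\sum_{|\al|=k}\frac1{\al!}\,U_{uv}^\theta\big(\partial^\al\Delta_M^jf\big)\di Y^{\di\al}.
\]

\begin{proposition}\label{taylor}
For $m\ge0$ and $f\in\cg^{2m+2}$ we have
\begin{equation}\label{eq:taylor}
f(x_v)=\sum_{j+k\le m}A_{uv}^{j,k}(0)+(m+1)\sum_{j+k=m+1}\int_0^1(1-\theta)^mA_{uv}^{j,k}(\theta)\,d\theta .
\end{equation}
\end{proposition}

\begin{proof}
For $G\in\cg^{2k+2}$ set $W_k^\theta(G)=W_k(G_\theta;x_u+\theta Y,Y)$. By \eqref{gen},
\[
W_k^\theta(G)=\partial_\ep^k\big|_{\ep=0}\,(PG_\theta)(x_u+\theta Y),\qquad
P=\exp\Big(\ep\,Y\cdot\nabla-\ep\Delta_{\kappa+\theta\Sigma}-\frac{\ep^2}2\Delta_\Sigma\Big).
\]
The parameter $\theta$ occurs in $P$, in $G_\theta$ and in the point of evaluation. In view of \eqref{heat}, differentiating in $\theta$ amounts to multiplying $P$ by
\[
-\ep\Delta_\Sigma+\big(\tfrac12-\theta\big)\Delta_\Sigma+Y\cdot\nabla .
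\]
Differentiating in $\ep$ multiplies $P$ by $Y\cdot\nabla-\Delta_\kappa-\theta\Delta_\Sigma-\ep\Delta_\Sigma$. The difference between these two factors is $\Delta_\kappa+\frac12\Delta_\Sigma$, which equals $\frac12\Delta_M$ by \eqref{cov}. Therefore
\[
\frac d{d\theta}W_k^\theta(G)=W_{k+1}^\theta(G)+\frac12W_k^\theta(\Delta_MG).
\]
Let $\Phi(\theta)=U_{uv}^\theta f$. By induction, $\Phi$ is of class $C^{m+1}$, and for $l\le m+1$,
\[
\Phi^{(l)}(\theta)=\sum_{j+k=l}\binom lk2^{-j}\,W_k^\theta(\Delta_M^jf)=l!\sum_{j+k=l}A_{uv}^{j,k}(\theta).
\]
Since $\Phi(0)=f(x_u)$ and $\Phi(1)=f(x_v)$, identity \eqref{eq:taylor} is Taylor's formula for $\Phi$.
\end{proof}

It will be convenient to express $A^{j,k}$ through scalar projections of $x$. For each $l\ge1$ fix a finite set $\Xi_l\subset\R^d$ such that $\{\xi^{\otimes l};\,\xi\in\Xi_l\}$ is a basis of the symmetric $l$-tensors. Then $\nabla^lf=\sum_{\xi\in\Xi_l}f_{l,\xi}\,\xi^{\otimes l}$, where each $f_{l,\xi}$ is a fixed linear combination of derivatives of order $l$ of $f$. Let the index $i$ stand for the pair $(t_i,t_{i+1})$. For $1\le j+k\le m+1$ we get
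\begin{equation}\label{scalar}
A_i^{j,k}(\theta)=\frac1{2^jj!\,k!}\sum_{\xi\in\Xi_{2j+k}}r_i(\xi)^j\;U_i^\theta f_{2j+k,\xi}\di(\xi\cdot Y_i)^{\di k}.
\end{equation}
Here $f_{2j+k,\xi}\in\cg^k$, since $2j+2k\le2m+2$. Lemma \ref{sobolev}, (F1) and (F2) thus give, for admissible $p$ and uniformly in $\theta$,
\begin{equation}\label{size}
\|A_i^{j,k}(\theta)\|_p\le C\,|\delta R_i|^j\si_i^k .
\end{equation}

\subsection{Summation over a partition}

From now on $m\ge1$, and we set
\[
q=m+1 .
\]
The terms $A_i^{0,k}(0)$ with $1\le k\le m$ add up to $S_m^\Pi(f)$, and the terms $A_i^{1,0}(0)$ add up to $\Theta^\Pi(f)$. Let $\mu_l$ be the Dirac mass at $0$ for $l\le m$, and let $\mu_q(d\theta)=q(1-\theta)^md\theta$. These are probability measures on $[0,1]$. Proposition \ref{taylor} gives
\begin{equation}\label{error}
\ce_m^\Pi(f)=\mathcal M^\Pi+\sum_{\substack{j\ge1\\2\le j+k\le q}}\int\sum_iA_i^{j,k}\,d\mu_{j+k},
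\qquad \mathcal M^\Pi:=\int\sum_iA_i^{0,q}\,d\mu_q .
\end{equation}

\begin{corollary}\label{bv}
Suppose that $u\mapsto R_u$ has bounded variation. For $f\in\cg^{2m+2}$ and admissible $p$,
\[
\big\|\ci_{st}(f)-S_m^\Pi(f)-\mathcal M^\Pi\big\|_p\le C\si(\Pi),\qquad
\|\mathcal M^\Pi\|_p^2\le C\max_{\xi\in\Xi_q}\sum_{i,j}|c_{ij}(\xi)|^q .
\]
\end{corollary}

\begin{proof}
By \eqref{size} and \eqref{error}, $\|\ce_m^\Pi(f)-\mathcal M^\Pi\|_p\le C\sum_i|\delta R_i|\si_i\le C\si(\Pi)$. Next, \eqref{eq:taylor} and \eqref{size}, used with $m=0$ for $G=\partial_a\partial_bf\in\cg^2$, give $\|G(x_v)-G(x_u)\|_p\le C\si_{uv}$. So $\Theta^\Pi(f)$ is within $C\si(\Pi)$ of the integral term of \eqref{defI} in $L^p$. This proves the first bound. The second one follows from \eqref{scalar}, \eqref{w1} and Lemma \ref{sobolev}.
\end{proof}

For $f(y)=(\xi\cdot y)^l$ we may use Proposition \ref{taylor} at an order so high that the remainder vanishes. We then obtain
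\begin{equation}\label{poly}
\ce_m^\Pi(f)=\sum_i\sideset{}{'}\sum_{2j+k\le l}\frac{l!\;r_i(\xi)^j}{2^jj!\,k!\,(l-2j-k)!}\,(\xi\cdot x_{t_i})^{l-2j-k}\di(\xi\cdot Y_i)^{\di k},
\end{equation}
where the prime excludes $(j,k)=(1,0)$ and the pairs $(0,k)$ with $k\le m$.

\section{Convergence of Wick-Riemann sums}\label{sec:conv}

\subsection{Mean square convergence}

We can now prove the general criterion. Necessity is read off from the chaos expansion of \eqref{poly}. Sufficiency comes from removing the weights in \eqref{error}.

\begin{theorem}\label{main}
Let $x$ be any centered Gaussian process in $\R^d$ with continuous paths, and let $m\ge1$. The following statements, each understood for all $[s,t]\subset[0,T]$, are equivalent.

\noindent\emph{(a)} Formula \eqref{ito} holds in $L^2(\Omega)$ for every $f\in\cg^{2m+2}$.

\noindent\emph{(b)} Formula \eqref{ito} holds in probability for every $f\in C^{2m+2}(\R^d)$.

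\noindent\emph{(c)} Formula \eqref{ito} holds in probability for $f(y)=(\xi\cdot y)^l$, for all $\xi\in\R^d$ and $l\in\{3,4,m+1\}$.

\noindent\emph{(d)} The three sums in \eqref{crit} tend to $0$ with $|\Pi|$, for every $\xi\in\R^d$.
\end{theorem}

\begin{proof}
\emph{Step 1: (a) implies (b), which implies (c).} Multiply $f$ by a smooth compactly supported function equal to $1$ on the ball of radius $L$. This does not change $\ce_m^\Pi(f)$ on the event $\{\sup_u|x_u|<L\}$, whose probability tends to $1$ with $L$. The second implication is trivial.

\smallskip\noindent
\emph{Step 2: (c) implies (d).} By (F3), the variables \eqref{poly} tend to $0$ in $L^2$, and so do their projections on each chaos. The term $(j,k)$ of \eqref{poly} only has components in the chaoses of orders between $k$ and $l-2j$. Consequently:
\begin{itemize}
\item for $l=q$, the projection on the $q$-th chaos is $\sum_i(\xi\cdot Y_i)^{\di q}$;
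\item for $l=3$, the projection on the first chaos is $3\sum_ir_i(\xi)\,\xi\cdot Y_i$;
\item for $l=4$, the expectation is $3\sum_ir_i(\xi)^2$.
\end{itemize}
The first two variables have second moments $q!\sum_{i,j}c_{ij}^q$ and $9\sum_{i,j}r_ir_jc_{ij}$. This gives (d).

\smallskip\noindent
\emph{Step 3: (d) implies (a).} Fix $\xi$, and write $\xi\cdot Y_i=I_1(h_i)$ and $r_i=r_i(\xi)$. The first two sums in \eqref{crit} are $\|\sum_ih_i^{\otimes q}\|^2$ and $\|\sum_ir_ih_i\|^2$. Lemma \ref{henstock} therefore yields
\begin{equation}\label{signs}
\max_{\ep_i=\pm1}\Big\|\sum_i\ep_ih_i^{\otimes q}\Big\|\to0,\qquad
\max_{\ep_i=\pm1}\Big\|\sum_i\ep_ir_ih_i\Big\|\to0 .
\end{equation}
By \eqref{scalar}, it is enough to show that for each pair $(j,k)$ occurring in \eqref{error},
\[
\sum_ir_i^j\,F_i\di I_k(h_i^{\otimes k}),\qquad F_i=U_i^\theta f_{2j+k,\xi},
\]
tends to $0$ in $L^2$, uniformly in $\theta$. By Lemma \ref{sobolev}, the $F_i$ are uniformly bounded in $\D^{k,2}$.

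\smallskip\noindent
\emph{Case 1: $j=0$ and $k=q$.} The claim follows from \eqref{w2} and the first limit in \eqref{signs}.

\smallskip\noindent
\emph{Case 2: $j=1$ and $k\ge1$.} The sum equals $\sum_i\tilde F_i\di I_1(r_ih_i)$, where $\tilde F_i=F_i\di I_{k-1}(h_i^{\otimes(k-1)})$. By (F1) and (F2), the $\tilde F_i$ are uniformly bounded in $\D^{1,2}$. We conclude by \eqref{w2} and the second limit in \eqref{signs}.

\smallskip\noindent
\emph{Case 3: $j\ge2$.} The $L^2$ norm is at most $C\sum_ir_i^2$, which tends to $0$.
\end{proof}

\begin{remark}
Outside the setting of \cite{HJT}, limits of Wick-Riemann sums still obey the duality relation of a Skorohod integral, in the form used in \cite{Be}. Indeed, let $e_h=\exp(I_1(h)-\|h\|^2/2)$ and $\bar h_u=\be[x_uI_1(h)]$. By (F1), $\be[(F\di Y_i^{\di\al})e_h]=\be[Fe_h]\,(\delta\bar h_{t_it_{i+1}})^\al$. Hence an $L^2$ limit $J$ of $S_m^\Pi(f)$ satisfies $\be[Je_h]=\int_s^t\be[\nabla f(x_u)e_h]\cdot d\bar h_u$ whenever $\bar h$ has bounded variation.
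\end{remark}

\subsection{Covariances of finite $\rho$-variation}

For a function $\vp$ of two variables and a rectangle $Q=[u,v]\times[u',v']$, set $\vp(Q)=\vp(v,v')-\vp(v,u')-\vp(u,v')+\vp(u,u')$. The covariance has finite two-dimensional $\rho$-variation if the sums $\sum_Q|R(Q)|^\rho$ over the cells of a grid of $[0,T]^2$ are bounded independently of the grid.

\begin{theorem}\label{rho}
Let the covariance have finite two-dimensional $\rho$-variation, with $\rho\ge1$. If $\rho\ge2$, assume moreover that $u\mapsto R_u$ has finite $\rho'$-variation, with $\rho'\ge1$ and
\[
\frac1\rho+\frac1{\rho'}>1 .
\]
Then for $m\ge\lfloor\rho\rfloor$ and $f\in\cg^{2m+2}$, both $S_m^\Pi(f)$ and $\Theta^\Pi(f)$ converge in $L^2(\Omega)$ as $|\Pi|\to0$, and their limits add up to $f(x_t)-f(x_s)$.
\end{theorem}

\begin{proof}
We may assume $\rho>1$. Let $\rho^*$ be its conjugate exponent. For real numbers $w_i$, H\"older's inequality gives
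\begin{equation}\label{hold}
\sum_{i,j}|w_i|\,|w_j|\,|c_{ij}(\xi)|\le C_\xi\|w\|_{\ell^{\rho^*}}^2 .
\end{equation}

\noindent
\emph{Step 1: Reduction to $\rho'\le\rho$ and $\rho'<\min(2,\rho^*)$.} If $\rho\ge2$, these inequalities already hold. If $\rho<2$, pick $\tilde\rho\in(\rho,2)$ and write
\[
\delta R_i=R([t_i,t_{i+1}]\times[0,t_{i+1}])+R([0,t_i]\times[t_i,t_{i+1}])+\be[Y_ix_0^*+x_0Y_i^*].
\]
By \cite[Theorem 1]{FV2}, the sums $\sum_Q|R(Q)|^{\tilde\rho}$ are bounded over all partitions of $[0,T]^2$ into rectangles, grids or not. So the first two terms are bounded in $\ell^{\tilde\rho}$. The last one is bounded in $\ell^\rho$ by duality, since $\|\sum_iw_iY_i\|_2\le C\|w\|_{\ell^{\rho^*}}$ by \eqref{hold}. We may thus take both $\rho$ and $\rho'$ equal to $\tilde\rho$, which leaves $\lfloor\rho\rfloor$ unchanged.

\smallskip\noindent
\emph{Step 2: The criterion.} As $q>\rho$, we have $\sum_{i,j}|c_{ij}|^q\le C\si(\Pi)^{2(q-\rho)}\to0$. As $\rho'<\min(2,\rho^*)$, the sequence $(r_i)$ tends to $0$ in $\ell^2$ and in $\ell^{\rho^*}$. Together with \eqref{hold}, this proves \eqref{crit}. By Theorem \ref{main}, $\ce_m^\Pi(f)\to0$ in $L^2$.

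\smallskip\noindent
\emph{Step 3: The trace sums.} Let $G=\partial_a\partial_bf$ and $g_u=R_u(a,b)$. Apply \eqref{eq:taylor} to $G$ with $m=0$. We bound the terms $A^{0,1}$ by \eqref{w1} and \eqref{hold}, and the terms $A^{1,0}$ by \eqref{size}. Since $\rho'\le\rho$, this gives
\[
\Big\|\sum_iw_i\big(G(x_{t_{i+1}})-G(x_{t_i})\big)\Big\|_2\le C\|w\|_{\ell^{\rho^*}}+C\sum_i|w_i|\,|\delta R_i|\le C\|w\|_{\ell^{\rho^*}}.
\]
By duality, the continuous functions $\phi_u=\be[ZG(x_u)]$ have $\rho$-variation at most $C$, uniformly over $\|Z\|_2\le1$. We now use the Young-Lo\`eve inequality \cite[Chapter 6]{FV} on each interval, and then H\"older's inequality:
\begin{align*}
\Big|\int_s^t\phi\,dg-\sum_i\phi_{t_i}\delta g_{t_it_{i+1}}\Big|
&\le C\sum_i\|\phi\|_{\rho\text{-var};[t_i,t_{i+1}]}\|g\|_{\rho'\text{-var};[t_i,t_{i+1}]}\\
&\le C\Big(\sum_i\|g\|_{\rho'\text{-var};[t_i,t_{i+1}]}^{\rho^*}\Big)^{1/\rho^*}.
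\end{align*}
The last bound does not depend on $Z$. It tends to $0$ with $|\Pi|$, because $g$ is continuous and $\rho^*>\rho'$. Hence the sums $\sum_iG(x_{t_i})\delta g_{t_it_{i+1}}$ are Cauchy in $L^2$. So $\Theta^\Pi(f)$ converges, and Step 2 completes the proof.
\end{proof}

\begin{example}\label{takagi}
The condition on the exponents is optimal. Let $1<\rho'\le\rho$ with $1/\rho+1/\rho'\le1$. The function $\tau_\rho(u)=\sum_{k\ge0}2^{-k/\rho}\operatorname{dist}(2^ku,\mathbb Z)$ is $1/\rho$-H\"older on $[0,1]$. With independent standard normal variables $Z_1,Z_2$ and a large constant $K$, set
\[
x_u=\tau_\rho(u)Z_1+\big(K+\tau_{\rho'}(u)-\tau_\rho(u)^2\big)^{1/2}Z_2 .
\]
Both coefficients are $1/\rho$-H\"older, so the covariance has finite two-dimensional $\rho$-variation. The variance $K+\tau_{\rho'}$ has finite $\rho'$-variation. On the dyadic partition of mesh $2^{-n}$, the terms with $k\ge n$ vanish, and the slopes of the others are multiples of distinct Rademacher functions. By Step 2 of the proof of Theorem \ref{main}, for $f(y)=y^3$ we get
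\[
\be\big[Z_1\ce_m^\Pi(f)\big]=3\sum_i(\delta\tau_{\rho'})_{t_it_{i+1}}(\delta\tau_\rho)_{t_it_{i+1}}=3\cdot2^{-n}\sum_{k<n}2^{k(2-1/\rho-1/\rho')}\ge\frac32 .
\]
Thus \eqref{ito} fails at every order $m$.
\end{example}

\subsection{Pathwise convergence}

When one null set has to serve for all partitions, the cancellations exploited above disappear.

\begin{theorem}\label{path}
Suppose that $u\mapsto R_u$ has bounded variation. The following are equivalent.

\noindent\emph{(a)} Almost surely, $\lim_{|\Pi|\to0}S_m^\Pi(f)=\ci_{st}(f)$ for all $f\in C^{2m}(\R^d)$ and all $[s,t]$.

\noindent\emph{(b)} Almost surely, $\lim_{|\Pi|\to0}\sum_i|Y_i|^{m+1}=0$ over the partitions of $[0,T]$.
\end{theorem}

\begin{proof}
We use the following consequence of the Paley-Zygmund inequality: if $Z\ge0$ tends to $0$ in probability and $\|Z\|_2\le C\,\be Z$, then $\be Z\to0$. In this proof the constants in $O(\cdot)$ may depend on the path.

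Assume (b). The observation above, applied to $Z=\sum_i|Y_i|^q$, gives $\sum_i\si_i^q\to0$. By \eqref{gen} and \eqref{cov}, the $i$-th term of $S_m^\Pi(f)$ is obtained by keeping the powers $\ep^1,\dots,\ep^m$ in
\[
\exp\Big(\ep\,Y_i\cdot\nabla+\frac{\ep-\ep^2}2\Delta_{\Sigma_i}-\frac\ep2\Delta_{\delta R_i}\Big)f(x_{t_i}),\qquad\Sigma_i=\be[Y_iY_i^*],
\]
and setting $\ep=1$. Consider the monomials $(Y_i\cdot\nabla)^k\Delta_{\Sigma_i}^l\Delta_{\delta R_i}^j$, which only occur for $j+k+l\le m$. Those with $j\ge1$ contribute $-\frac12\Delta_{\delta R_i}f(x_{t_i})+O(|\delta R_i|(|Y_i|+\si_i))$. Those with $j=0$ and $k+2l>m$ are $O(|Y_i|^q+\si_i^q)$. Those with $j=0$ and $k+2l\le m$ are not affected by the truncation, so they vanish at $\ep=1$ unless $l=0$. What remains is the Taylor polynomial of degree $m$ of $f(x_{t_{i+1}})-f(x_{t_i})$. Therefore
\[
\ce_m^\Pi(f)=O\Big(\sum_i\big[|Y_i|^q+\si_i^q+|\delta R_i|(|Y_i|+\si_i)\big]\Big)\longrightarrow0 .
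\]
The Riemann-Stieltjes sums $\Theta^\Pi(f)$ converge for every path, and (a) follows.

Assume (a), and let $\xi$ be a coordinate vector. By \eqref{wick1}, the terms with $j\ge1$ in \eqref{poly}, for $l=q$, are $O(|\delta R_i|(|Y_i|+\si_i))$. Hence almost surely $\sum_i(\xi\cdot Y_i)^{\di q}\to0$ on every interval. By Lemma \ref{henstock}, $Z=\sum_i|(\xi\cdot Y_i)^{\di q}|\to0$ almost surely. Both $\be Z$ and $\|Z\|_2$ are comparable to $\sum_ic_{ii}(\xi)^{q/2}$, so this sum tends to $0$. Finally the Hermite polynomial $H_q$ satisfies $|y|^q\le C(|H_q(y)|+1)$, which gives $|\xi\cdot Y_i|^q\le C(|(\xi\cdot Y_i)^{\di q}|+c_{ii}(\xi)^{q/2})$. This proves (b).
\end{proof}

For $\ga$-H\"older paths, (b) holds with $m=\lfloor1/\ga\rfloor$, and we recover the convergence in \cite[Theorem 6.8]{HJT}. For fBm, (b) forces $\sum_i\si_i^q\to0$, so it holds exactly when $m\ge\lfloor1/H\rfloor$.

\section{Optimal representation of the Skorohod integral}\label{sec:opt}

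\subsection{H\"older case}

Hypothesis \ref{hyp} involves only one derivative of $R$, whereas the $c_{ij}$ are mixed second differences. The link is an inequality of Gagliardo-Nirenberg type, whose proof is given in the Appendix. We write $|Q|$ for the area of a rectangle $Q$.

\begin{lemma}\label{GN}
Let $\vp$ be continuous on a rectangle $Q$, absolutely continuous on almost every horizontal and vertical segment, and such that $\nabla\vp\in L^1(Q)$. Let $\ga\in(0,1)$ and $K>0$, and assume that $|\vp(Q')|\le K|Q'|^\ga$ for all rectangles $Q'\subset Q$. Then for every $z\in\R^2$,
\[
|\vp(Q)|^{1+\frac1{2\ga}}\le C_\ga\,K^{\frac1{2\ga}}\int_Q|\nabla\vp-z| .
\]
\end{lemma}

\begin{theorem}\label{holder}
Assume Hypothesis \ref{hyp} and let $m\ge1/(2\ga)$.

\noindent\emph{(1)} For $f\in\cg^{2m+2}$ and every admissible $p$, in particular $p=2$, we have
\[
\|S_m^\Pi(f)-\ci_{st}(f)\|_p=O\big(|\Pi|^\ga\big)+o\big(|\Pi|^{m\ga-1/2}\big)\longrightarrow0\quad\text{as }|\Pi|\to0 .
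\]
\noindent\emph{(2)} If $m>1/(2\ga)$ and $f\in C^{2m+2}(\R^d)$, then $S_m^{\Pi_n}(f)\to\ci_{st}(f)$ almost surely along every deterministic sequence of partitions such that $\sum_n|\Pi_n|^a<\infty$ for some $a>0$.
\end{theorem}

\begin{proof}
Fix $\xi$ and set $\vp(u,v)=\xi^*R_{uv}\xi$. This function is symmetric, so part (3) of Hypothesis \ref{hyp} applies in both variables. Part (1) and the Cauchy-Schwarz inequality give $|\vp(Q)|\le K|Q|^\ga$ for all $Q$. Let $Q_{ij}=[t_i,t_{i+1}]\times[t_j,t_{j+1}]$, so that $c_{ij}=\vp(Q_{ij})$, and let $z_{ij}$ be the mean of $\nabla\vp$ on $Q_{ij}$. With $\rho=1+1/(2\ga)$, Lemma \ref{GN} gives
\[
\sum_{i,j}|c_{ij}|^\rho\le C\eta(\Pi),\qquad\eta(\Pi):=\sum_{i,j}\int_{Q_{ij}}|\nabla\vp-z_{ij}| .
\]
Averaging over the cells is a contraction of $L^1$, and it converges to the identity on continuous functions. By density, $\eta(\Pi)\to0$ as $|\Pi|\to0$. Since $q\ge\rho$ and $|c_{ij}|\le K|\Pi|^{2\ga}$, we obtain
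\[
\sum_{i,j}|c_{ij}|^q\le C|\Pi|^{2\ga(q-\rho)}\eta(\Pi)=o\big(|\Pi|^{2m\ga-1}\big).
\]
Part (1) now follows from Corollary \ref{bv}.

For (2), localizing as in the proof of Theorem \ref{main}, we may assume that $f$ has compact support. Every $p\ge2$ is then admissible, and $\be|S_m^{\Pi_n}(f)-\ci_{st}(f)|^p\le C_p|\Pi_n|^{pb}$ with $b=\min(\ga,m\ga-1/2)>0$. This is summable for large $p$, which gives the almost sure convergence.
\end{proof}

If $\ga\le1/3$, then $m=\lceil1/(2\ga)\rceil$ satisfies $2m+2\le2\lfloor1/\ga\rfloor$. In this range, Theorem \ref{holder} thus applies to every pair $(x,f)$ allowed in \cite[Theorem 6.8]{HJT}.

\subsection{Optimality of the order}

The case of fBm might suggest that the order $\lfloor1/(2\ga)\rfloor$ is always enough. This is not so, because increments can stay correlated over many steps.

\begin{theorem}\label{sharp}
Let $1\le m<1/(2\ga)$. There is a real centered Gaussian process $x$ on $[0,2]$, with $x_0=0$ and $\ga$-H\"older paths, which satisfies Hypothesis \ref{hyp} and all the assumptions of \cite[Theorem 6.8]{HJT}, and for which the sums $S_m^\Pi(f)$, with $f(y)=y^{m+1}$, are not tight along the dyadic partitions of $[1,2]$.
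\end{theorem}

\begin{proof}
\emph{Step 1: Construction.} Since $1+2\ga-2q\ga=1-2m\ga>0$, we can choose $\beta\in(\ga,1)$ with $1+2\ga-2q\beta>0$. Let $\omega=2\pi/q$ and $\psi(y)=e^{-y^2}$. For $n$ ranging over the powers of $2$, set
\[
\varrho_n(u)=n^{-2\beta}\cos(\omega nu)\,\psi(n^{1-2\ga}u),\qquad\varrho=\sum_n\varrho_n .
\]
Each $\varrho_n$ is positive definite, so $\varrho$ is the covariance of a stationary Gaussian process $z$. We have $\varrho_n(0)-\varrho_n(u)\le Cn^{-2\beta}\min(1,n^2u^2)$, hence $\be|z_v-z_u|^2\le C|v-u|^{2\beta}$. By Kolmogorov's criterion we may take $z$ with $\ga$-H\"older paths. Also $\int_\R|\varrho_n'|\le Cn^{2\ga-2\beta}$, so $\varrho$ is absolutely continuous with $\varrho'\in L^1(\R)$.

Put $x_u=\chi(u)z_u$, where $\chi$ is smooth, $\chi(0)=0$ and $\chi=1$ on $[1,2]$. The variance of $x$ is smooth, and $\sup_u\int_0^2|\partial_uR_{uv}|\,dv<\infty$. These properties imply Hypothesis \ref{hyp} and the covariance conditions \cite[Hypotheses 5.1 and 5.2]{HJT}. The increments $(\delta x_{uv})^k/k!$ form a rough path above $x$.

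\smallskip\noindent
\emph{Step 2: Divergence.} Take the uniform partition of $[1,2]$ into $n=2^k$ intervals. The matrix $(c_{ij})$ is the sum of the matrix $(c_{ij}^{(n)})$ produced by $\varrho_n$ and of another positive semidefinite matrix. By the binomial formula and Schur's product theorem, $\sum_{i,j}c_{ij}^q\ge\sum_{i,j}(c_{ij}^{(n)})^q$. Set $L=n^{2\ga}\le n$. With $l=i-j$, we have
\begin{align*}
n^{2\beta}c_{ij}^{(n)}&=n^{2\beta}\Big[2\varrho_n\big(\tfrac ln\big)-\varrho_n\big(\tfrac{l+1}n\big)-\varrho_n\big(\tfrac{l-1}n\big)\Big]\\
&=(2-2\cos\omega)\cos(\omega l)\,\psi(l/L)+e_l ,
\end{align*}
where $\sum_l|e_l|\le4$ because $\psi$ has total variation $2$. The terms $e_l$ therefore change the sum of the $q$-th powers by $O(n)$. Now expand
\[
\cos^q(\omega l)=2^{-q}\sum_{a=0}^q\binom qa e^{\imath(q-2a)\omega l}.
\]
As $\psi^q$ is positive definite, each $a$ contributes a nonnegative amount to the sum over $i,j$ of $\cos^q(\omega l)\psi(l/L)^q$. For $a=0$ the exponential equals $1$, by the choice of $\omega$. Hence, for some $c>0$,
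\[
n^{2q\beta}\sum_{i,j}c_{ij}^q\ge(1-\cos\omega)^q\sum_{i,j}\psi\Big(\frac{i-j}L\Big)^q-Cn\ge c\,nL-Cn .
\]
For large $n$ this gives $\sum_{i,j}c_{ij}^q\ge\frac c2\,n^{1+2\ga-2q\beta}\to\infty$. By Step 2 of the proof of Theorem \ref{main}, $\ce_m^\Pi(f)$ is unbounded in $L^2$. Since $\Theta^\Pi(f)=0$ on $[1,2]$, so is $S_m^\Pi(f)$. By (F3), these sums are not tight.
\end{proof}

\subsection{Fractional Brownian case}

Let $x=B$ be a $d$-dimensional fBm on $[0,1]$, with independent coordinates and $H<1/2$. Its covariance has finite two-dimensional $1/(2H)$-variation \cite[Proposition 15.5]{FV}, so that Theorem \ref{rho} gives convergence for $H>1/(2m+2)$. The next result covers in particular all the remaining cases.

Let $\Pi_n$ be the uniform partition of $[0,1]$ into $n$ intervals, and set
\[
\varrho_H(l)=\tfrac12\big(|l+1|^{2H}+|l-1|^{2H}-2|l|^{2H}\big),\qquad b_{H,q}=\sum_{l\in\mathbb Z}\varrho_H(l)^q .
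\]
We have $\varrho_H(0)=1$ and $\sum_{l\ge1}|\varrho_H(l)|=1/2$, so $b_{H,q}\ge1-2^{1-q}>0$. Convergence is called stable if it holds in law jointly with every functional of $B$.

\begin{theorem}\label{fbm}
Let $0<H<1/(2m)$ and $f\in\cg^{2m+2}$. Let $\mathcal N$ be a standard normal variable independent of $B$. Then, stably,
\[
n^{qH-1/2}\big(\ci_{01}(f)-S_m^{\Pi_n}(f)\big)\longrightarrow\sqrt V\,\mathcal N,\qquad
V=b_{H,q}\sum_{|\al|=q}\frac1{\al!}\int_0^1\big(\partial^\al f(B_u)\big)^2du .
\]
Suppose that $f$ is not a polynomial of degree at most $m$. If $H=1/(2m+2)$, then $S_m^{\Pi_n}(f)$ converges in law but not in probability. If $H<1/(2m+2)$, it is not tight.
\end{theorem}

\begin{proof}
\emph{Step 1: Freezing the weights.} Put $a_n=n^{qH-1/2}$. Since $a_n\si(\Pi_n)=O(n^{mH-1/2})\to0$, Corollary \ref{bv} reduces the problem to the study of $a_n\mathcal M^{\Pi_n}$. For $|\al|=q$ write $Y_i^{\di\al}=I_q(h_i^\al)$ with $h_i^\al$ symmetric. Then
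\begin{equation}\label{gram}
q!\,a_n^2\langle h_i^\al,h_j^{\al'}\rangle=\mathbf 1_{(\al=\al')}\frac{\al!}n\,\varrho_H(i-j)^q ,
\end{equation}
so that $a_n^2\sum_{i,j}|\langle h_i^\al,h_j^\al\rangle|\le2$. Fix an integer $L$. For $0\le l<L$, let $g_n^{l,\al}$ be the sum of $a_nh_i^\al$ over those $i$ with $l/L\le i/n<(l+1)/L$, and set
\[
\mathcal M_{n,L}=\sum_{l<L}\sum_{|\al|=q}\frac1{\al!}\,\partial^\al f(B_{l/L})\di I_q(g_n^{l,\al}).
\]
Note that $U_{uu}^\theta G=G(B_u)$. By \eqref{w1} and the uniform continuity in Lemma \ref{sobolev},
\begin{equation}\label{freeze}
\lim_{L\to\infty}\limsup_{n\to\infty}\|a_n\mathcal M^{\Pi_n}-\mathcal M_{n,L}\|_2=0 .
\end{equation}

\noindent
\emph{Step 2: The limit for fixed $L$.} By \eqref{gram}, the covariance matrix of the variables $I_q(g_n^{l,\al})$ tends to the diagonal matrix with entries $\al!\,b_{H,q}/L$. For $g=g_n^{l,\al}$ and $1\le k<q$, the contractions satisfy
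\[
\|g\otimes_kg\|^2\le\frac1{n^2}\sum_{i,j,i',j'}\big|\varrho_H(i-j)\varrho_H(i'-j')\varrho_H(i-i')\varrho_H(j-j')\big|\le\frac8n .
\]
A vector of multiple integrals with converging covariance and vanishing contractions is asymptotically Gaussian, by the theorems of Nualart-Peccati and Peccati-Tudor \cite[Theorems 5.2.7 and 6.2.3]{NP}. We apply this to the $I_q(g_n^{l,\al})$ together with finitely many values of $B$, with which they are uncorrelated. It follows that they converge stably to independent normal variables, independent of $B$.

By linearity, \eqref{wick1} shows that $G(B_u)\di I_q(g)-G(B_u)I_q(g)$ is a finite sum of fixed random variables multiplied by integrals $I_{q-k}(g\otimes_k(e_1\otimes\dots\otimes e_k))$, with $k\ge1$ and fixed $e_1,\dots,e_k\in\ch$. These integrals tend to $0$ in $L^2$, because $\|g\otimes_1e\|^2=\langle g\otimes_{q-1}g,e\otimes e\rangle\to0$. Hence $\mathcal M_{n,L}$ converges stably to $\sqrt{V_L}\,\mathcal N$, where $V_L$ is the Riemann sum of mesh $1/L$ for $V$. As $V_L\to V$ almost surely, \eqref{freeze} gives the announced limit.

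\smallskip\noindent
\emph{Step 3: Consequences.} If $f$ is not a polynomial of degree at most $m$, then $\be V>0$, because the law of $B_u$ has full support for $u>0$. If $qH<1/2$, then $a_n\to0$, and tightness of $S_m^{\Pi_n}(f)$ would force $V=0$. If $qH=1/2$, then $a_n=1$ and the sums converge stably to $\ci_{01}(f)-\sqrt V\mathcal N$. A limit in probability would be a functional of $B$, which again would force $V=0$.
\end{proof}

\subsection{Relationship with existing results}

We close with some more precise comparisons.

\smallskip\noindent
\emph{(i)} For $m=d=1$, the first condition in \eqref{crit} is among the sufficient conditions of \cite{NT}. For symmetric integrals, the link between change of variable formulas and vanishing power variations is developed in \cite{GNRV,RV}. What Theorem \ref{main} adds is that the unweighted conditions always imply the weighted ones, so that they are both necessary and sufficient.

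\smallskip\noindent
\emph{(ii)} The order $\lfloor\rho\rfloor$ in Theorem \ref{rho} is that of \cite{Li}. Condition \eqref{liu} makes the trace term a pathwise Young integral. We gain a factor $2$ by applying Young's inequality to $\be[ZG(x_u)]$ instead of $G(x_u)$. Lemma \ref{GN} shows that Hypothesis \ref{hyp} implies finite $\rho$-variation with $\rho=1+1/(2\ga)$. Even with this lemma, the order $\lfloor\rho\rfloor$ misses the endpoint $m=1/(2\ga)$ of Theorem \ref{holder}.

\smallskip\noindent
\emph{(iii)} For $d=1$ and $1/(4q)<H<1/2$, a stable limit theorem for multiple Skorohod integrals similar to $\mathcal M^{\Pi_n}$ is proved in \cite{NN}. Change of variable formulas in law at $H=1/4$ appear in \cite{NR,No}. The freezing of weights on large blocks follows \cite{CNW}.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{GN}]
Subtracting a linear function from $\vp$ does not change its rectangular increments, so we may take $z=0$. Write $Q=[a,b]\times[a',b']$ and $W=\int_Q|\nabla\vp|$. Set $u_k=2^{-k}(b-a)$ and $v_l=2^{-l}(b'-a')$.

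\smallskip\noindent
\emph{Step 1: Decomposition over scales.} Let $\lambda_k$ be the uniform law on $[b-u_k,b]$ minus the uniform law on $[a,a+u_k]$. Then $\lambda_0=0$, and $\int\phi\,d\lambda_k\to\phi(b)-\phi(a)$ for continuous $\phi$. For $k\ge1$,
\[
\int\phi\,d(\lambda_k-\lambda_{k-1})=\int\big(\phi(y+u_k)-\phi(y)\big)\,\nu_k(dy),
\]
where $\nu_k$ is the average of the uniform laws on $[a,a+u_k]$ and $[b-2u_k,b-u_k]$. Thus $\nu_k$ is a probability measure on $[a,b-u_k]$ with density at most $1/u_k$. Define $\nu_l'$ in the same way from $[a',b']$. Since $\vp$ is continuous, telescoping in both variables gives
\[
\vp(Q)=\lim_{n\to\infty}\sum_{k,l=1}^nJ_{kl},\qquad
J_{kl}=\iint\vp\big([y,y+u_k]\times[y',y'+v_l]\big)\,\nu_k(dy)\,\nu_l'(dy').
\]

\noindent
\emph{Step 2: Two bounds on $J_{kl}$.} By assumption, $|J_{kl}|\le K(u_kv_l)^\ga$. Moreover, for almost every $y'$ the integrand is bounded in absolute value by
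\[
\int_y^{y+u_k}\big(|\partial_1\vp(w,y'+v_l)|+|\partial_1\vp(w,y')|\big)\,dw .
\]
The bounds on the densities and Fubini's theorem give $|J_{kl}|\le2W/v_l$. Exchanging the two variables gives $|J_{kl}|\le2W/u_k$. In particular we may assume $W>0$.

\smallskip\noindent
\emph{Step 3: Summation.} Define $\ell$ and $\Lambda$ by $\Lambda=K\ell^{2\ga}=2W/\ell$. By symmetry it is enough to sum over the pairs with $u_k\le v_l$. Fix $l$. If $v_l\le\ell$, the first bound yields
\[
\sum_{k:\,u_k\le v_l}|J_{kl}|\le C_\ga Kv_l^{2\ga}=C_\ga\Lambda\,(v_l/\ell)^{2\ga}.
\]
If $v_l>\ell$, we use $|J_{kl}|\le(K(u_kv_l)^\ga)^{1/4}(2W/v_l)^{3/4}$ and get
\[
\sum_{k:\,u_k\le v_l}|J_{kl}|\le C_\ga\Lambda\,(v_l/\ell)^{\ga/2-3/4}.
\]
Both bounds are geometrically summable in $l$, so $|\vp(Q)|\le C_\ga\Lambda$. Since $\Lambda^{1+1/(2\ga)}=2K^{1/(2\ga)}W$, the lemma is proved.
\end{proof}

\end{document}
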